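# Sharp bounds for finite groups whose Sylow subgroups commute with high probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that for all distinct primes $p,q$ a finite group $G$ has a Sylow $p$-subgroup and a Sylow $q$-subgroup whose commuting probability is at least $1/n$. Detomi, Lucchini, Morigi and Shumyatsky proved that $|G:F_2(G)|$ is bounded in terms of $n$. We show that the optimal bound for soluble groups is $\exp(n\log\log n+\kappa n+o(n))$, where $\kappa=0.6118\ldots$ is explicit. The same formula holds for arbitrary finite groups with the second generalized Fitting subgroup in place of $F_2(G)$. For $F_2(G)$ itself we prove the bound $\exp(O(n\sqrt{\log n}))$ in all finite groups.

## 1. Introduction

For subgroups $H,K$ of a finite group $G$, let $\Pr(H,K)$ be the proportion of commuting pairs in $H\times K$. For distinct primes $p,q$, let $c_G(p,q)$ be the maximum of $\Pr(P,Q)$ over Sylow $p$-subgroups $P$ and Sylow $q$-subgroups $Q$. For real $n\ge 1$, let $\mathcal C(n)$ be the class of finite groups with $c_G(p,q)\ge 1/n$ for all $p\ne q$.

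Write $F(G)$ and $F^*(G)$ for the Fitting and generalized Fitting subgroups, and define
$$F_2(G)/F(G)=F(G/F(G)),\qquad F_2^*(G)/F^*(G)=F^*(G/F^*(G)).$$

### Previous results

The main theorem of Detomi, Lucchini, Morigi and Shumyatsky [1, Theorem 1.1] states that $|G:F_2(G)|$ is bounded in terms of $n$ for $G\in\mathcal C(n)$. They show that $|G:F(G)|$ is not bounded. It becomes bounded for soluble groups under a stronger hypothesis on Hall subgroups [1, Theorem 1.2].

Later work treats profinite groups [2, 5], pairs of conjugate subgroups [3], and groups with coprime automorphisms [4]. These results are qualitative. To my knowledge, no explicit upper or lower estimate for the optimal bound has been given. Followed literally, the proof in [1] gives a bound that is at least doubly exponential in $n$, even for soluble groups, because it takes a product over the primes up to $(2n)^{6n}$.

### New results

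Let $\gamma$ be Euler's constant, and put
$$\kappa=2\gamma-1+\sum_p\Big(\log\Big(1-\frac1p\Big)+\frac1{p-1}\Big)=0.6118\ldots$$

**Theorem A.** *As $n\to\infty$, both*
$$\max_{G\in\mathcal C(n),\ G\text{ soluble}}\log|G:F_2(G)|\qquad\text{and}\qquad\max_{G\in\mathcal C(n)}\log|G:F_2^*(G)|$$
*are equal to*
$$n\log\log n+\kappa n+O\Big(\frac{n\log\log n}{\sqrt{\log n}}\Big).\tag{1}$$

**Theorem B.** *Let $n\ge2$. Every $G\in\mathcal C(n)$ satisfies*
$$|G:F_2(G)|\le\exp\big(O(n\sqrt{\log n})\big).$$
*Moreover, $F_2(G)/F(G)$ has nilpotency class $O(\log^2n)$, and each of its Sylow subgroups has exponent less than $2n$.*

Thus the optimal bound in the main theorem of [1] is $\exp(n^{1+o(1)})$. For $F_2$ in insoluble groups, a gap remains between the exponents $n\log\log n$ and $n\sqrt{\log n}$. Section 7 explains its source.

We also obtain the sharp form of [1, Theorem 1.2].

**Theorem C.** *Consider the finite soluble groups $G$ that have, for each prime $p$, a Sylow $p$-subgroup $P$ and a Hall $p'$-subgroup $H$ with $\Pr(P,H)\ge1/n$. The maximum of $\log|G:F(G)|$ over these groups is $n+O(n/\sqrt{\log n})$.*

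As in [1], we study coprime actions on Fitting factors and treat the soluble radical separately. The main new point is that, up to a negligible error, a soluble $G/F_2(G)$ is built from abelian $p$-groups of order $O(n)$, one for each pair of primes $p,r\le n$ with $p\mid r-1$. All these pairs can be realized simultaneously. The factor $\log\log n$ is the typical number of prime divisors of $r-1$, a phenomenon going back to Erdős [6].

The classification of finite simple groups is used only for insoluble groups.

**Conventions.** The classes $\mathcal C(n)$ increase with $n$, so we assume throughout that $n$ is sufficiently large. We put $L=\log n$. All implied constants are absolute. The letters $p,r,s$ denote primes, as does $q$ in Sections 2–4.

## 2. Coprime actions

We use the following facts from [1, Section 2].

**(G1)** $\Pr(H,K)$ does not decrease on passing to subgroups of $H,K$ or to their images in a quotient. It is multiplicative on direct products. Hence $\mathcal C(n)$ is closed under normal subgroups and quotients, and $c_{G\times H}=c_Gc_H$.

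**(G2)** If a $p$-subgroup $P$ and a $q$-subgroup $Q$ do not commute and $p\ne q$, then $\Pr(P,Q)\le(p+q-1)/(pq)\le 2/3$.

If $P$ acts on $V$, we compute $\Pr(P,V)$ in $V\rtimes P$. It is the average proportion of fixed points, so it depends only on the group of automorphisms induced by $P$. A normal $q$-subgroup lies in every Sylow $q$-subgroup. So (G1) and Sylow's theorem give the following.

**(G3)** Let $G\in\mathcal C(n)$, and let $V$ be a normal $q$-subgroup of a quotient of $G$. Then $\Pr(P,V)\ge1/n$ for every $p$-subgroup $P$ of $G/C_G(V)$ with $p\neq q$.

We also need two standard facts. The first is Gaschütz's theorem [7, Theorem 1.12].

**(G4)** If $G$ is soluble, then $F(G)/\Phi(G)$ is a faithful, completely reducible $G/F(G)$-module, possibly of mixed characteristic.

**(G5)** $|\operatorname{Aut}H|\le|H|^{\log_2|H|}$. Hence, if a normal subgroup $H$ of $X$ contains $C_X(H)$, then $\log|X|\ll(\log|H|)^2$.

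In the next two lemmas, $V$ is a finite abelian $p'$-group of squarefree exponent.

**Lemma 1.** *Let $A\ne1$ be an abelian $p$-group acting faithfully on $V$. There are irreducible submodules $U_1,\dots,U_t$ and powers $m_1,\dots,m_t>1$ of $p$ such that $\prod m_i=|A|$, $|U_i|\equiv1\pmod{m_i}$, and*
$$\Pr(A,V)\le\prod_{i=1}^t\frac1{m_i}\Big(1+\frac{m_i-1}{|U_i|}\Big)\le\prod_{i=1}^t\frac2{m_i+1}\le|A|^{-1/2}.\tag{2}$$
*If $A$ is cyclic, we may take $t=1$.*

*Proof.* By Maschke's theorem, $V=\bigoplus U_i$ with each $U_i$ irreducible. Put $A_0=A$, $A_i=C_A(U_1\oplus\dots\oplus U_i)$ and $m_i=|A_{i-1}:A_i|$.

Since $A$ is abelian, an element fixing a nonzero vector of $U_i$ centralizes $U_i$. So $A_{i-1}/A_i$ acts semiregularly on $U_i\setminus\{0\}$, and $m_i$ divides $|U_i|-1$.

Let $v=\sum v_i$ with $v_i\in U_i$, and let $B=C_A(v)$. The index $|B\cap A_{i-1}:B\cap A_i|$ is at most $m_i$, and it equals $1$ if $v_i\ne0$. Therefore
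$$|B|/|A|\le\prod_{i:\,v_i\ne0}m_i^{-1}.$$
Average over $v$ and discard the indices with $m_i=1$. This gives the first inequality in (2). The others follow from $|U_i|\ge m_i+1\ge2\sqrt{m_i}$.

If $A$ is cyclic, some $U_i$ is faithful, and we list it first. ∎

Let $\mathcal E$ be the set of primes $r>n$ for which there is an integer $k\ge1$ such that
$$kr+1\text{ is a prime power}\qquad\text{and}\qquad r<n(1+1/k).$$
In particular $\mathcal E\subset(n,2n)$.

**Lemma 2.** *Let $P\neq1$ be a $p$-group acting faithfully on $V$, with $\Pr(P,V)\ge1/n$.*

*(a) We have $\log|P|\ll L^2$, and $P$ has exponent less than $2n$.*

*(b) If $p\ge2\sqrt n$, then $|P|=p$.*

*(c) Either $p\le n$ or $p\in\mathcal E$.*

*(d) If $P$ is abelian and $V$ is an $r$-group with $r\ge2\sqrt n$, then $|P|\le512n$.*

*Proof.* Every subgroup $A\le P$ has $\Pr(A,V)\ge1/n$.

(a) By (2), abelian subgroups have order at most $n^2$, and cyclic subgroups have order at most $2n-1$. A maximal abelian normal subgroup of $P$ is self-centralizing, so (G5) applies.

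(b) If $P$ has a subgroup of order $p^2$, then (2) gives
$$\frac1n\le\max\Big\{\frac2{p^2+1},\frac4{(p+1)^2}\Big\}<\frac4{p^2}.$$

(c) Apply Lemma 1 to a subgroup of order $p$, and write $|U_1|=kp+1$. This is a prime power, and $1/n<1/p+1/(kp)$.

(d) Apply Lemma 1 to $P$. Then $\prod m_i\le n^2$ and
$$|P|\le n\prod_i\Big(1+\frac{m_i-1}{|U_i|}\Big).$$
At most eight of the $m_i$ exceed $n^{1/4}$, and each of these contributes a factor at most $2$. There are at most $2\log_2n$ other indices. Since $|U_i|\ge2\sqrt n$, together they contribute at most $\exp(n^{-1/4}\log_2n)\le2$. ∎

## 3. Two estimates for primes

Define
$$\lambda_x(p)=\Big\lfloor\frac{\log x}{\log p}\Big\rfloor\log p,\qquad w_x(r)=\sum_{p\mid r-1}\lambda_x(p).$$
Thus $e^{\lambda_x(p)}$ is the largest power of $p$ not exceeding $x$. In this section $n\le x\le512n$.

Let $\pi(n;m,1)$ count the primes $r\le n$ with $r\equiv1\pmod m$. Besides the prime number theorem, we use the following standard results [8, 9].

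- **Mertens' estimates.** With $\beta=\kappa+1-\gamma$,
$$\sum_{p\le z}\frac1{p-1}=\log\log z+\beta+O\Big(\frac1{\log z}\Big),\qquad\sum_{p\le z}\frac{\log p}{p-1}=\log z+O(1).$$
- **Brun–Titchmarsh.** We have $\pi(n;m,1)\ll n/(\varphi(m)L)$ for $m\le n^{2/3}$. An interval of length $h\ge2$ contains $O(h/\log h)$ primes.
- **Bombieri–Vinogradov.** For some constant $b>0$,
$$\sum_{m\le\sqrt nL^{-b}}\Big|\pi(n;m,1)-\frac{\operatorname{li}(n)}{\varphi(m)}\Big|\ll\frac n{L^2}.$$
- **The upper bound sieve.** Uniformly in $k\geq 1$, the number of primes $r\le2n$ with $kr+1$ prime is $O\big(kn/(\varphi(k)L^2)\big)$.

**Lemma 3.** $\displaystyle\sum_{r\le n}w_x(r)=n(\log L+\kappa)+O(n/\sqrt L)$.

*Proof.* We first show that
$$\sum_{p\le x}\frac{\lambda_x(p)}{p-1}=L(\log L+\kappa)+O(\sqrt L).\tag{3}$$
Put $y=\log x=L+O(1)$ and $J=\lfloor\sqrt y\rfloor$. Since $\lambda_x(p)=y+O(\log p)$, the primes $p\le x^{1/J}$ contribute
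$$y\big(\log(y/J)+\beta\big)+O(J+y/J).$$
The remaining primes contribute
$$\sum_{j\le J}\ \sum_{x^{1/J}<p\le x^{1/j}}\frac{\log p}{p-1}=\sum_{j\le J}\Big(\frac yj-\frac yJ+O(1)\Big)=y(\log J+\gamma-1)+O(J+y/J).$$
Adding these proves (3).

For $p\le x$, put $\mu(p)=\lambda_x(p)-\log p$. Then $0\le\mu(p)\ll L$, and $\mu(p)=0$ for $p>\sqrt x$. Hence
$$\sum_{r\le n}w_x(r)=\sum_{r\le n}\sum_{p\mid r-1}\log p+\sum_{p\le\sqrt x}\mu(p)\pi(n;p,1).\tag{4}$$

The first sum on the right equals
$$\sum_{r\le n}\log(r-1)-\sum_{j\ge2}\sum_{p^j\le n}\pi(n;p^j,1)\log p.$$
Here $\sum_{r\le n}\log(r-1)=n+O(n/L)$. The terms with $p^j\le\sqrt n$ total $O(n/L)$, by Brun–Titchmarsh. Those with $p^j>\sqrt n$ total $O(n^{3/4}L)$, since $\pi(n;m,1)\le n/m$ and there are $O(\sqrt z)$ proper prime powers up to $z$. So the first sum is $n+O(n/L)$.

In the second sum, replace $\pi(n;p,1)$ by $\operatorname{li}(n)/(p-1)$. For $p\le\sqrt nL^{-b}$, the total error is $O(n/L)$ by Bombieri–Vinogradov. For the remaining $p$, Brun–Titchmarsh bounds the total error by
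$$O\Big(n\sum_{\sqrt nL^{-b}<p\le\sqrt x}\frac1p\Big)=O\Big(\frac{n\log L}L\Big).$$
By (3) and Mertens' estimate,
$$\sum_{p\le\sqrt x}\frac{\mu(p)}{p-1}=L(\log L+\kappa-1)+O(\sqrt L).$$
Since $\operatorname{li}(n)=n/L+O(n/L^2)$, the second sum in (4) is $n(\log L+\kappa-1)+O(n/\sqrt L)$. ∎

**Lemma 4.** *We have $|\mathcal E|\ll n/L^{3/2}$ and $\sum_{r\in\mathcal E}w_x(r)\ll n\log L/\sqrt L$.*

*Proof.* Put $K=\sqrt L$, and consider the integer $k$ in the definition of $\mathcal E$.

The primes with $k>K$ lie in $(n,n+n/K)$, so there are $O(n/(KL))$ of them. Those with $k\le K$ and $kr+1$ prime number $O(Kn/L^2)$, by the sieve bound and $\sum_{k\le K}k/\varphi(k)\ll K$. Those with $k\le K$ and $kr+1$ a proper prime power number $O(K\sqrt{Kn})$. This proves the first estimate.

Let $\omega(m)$ be the number of distinct prime divisors of $m$, and put $T=3\log_2L$. Since $t2^{-t}$ decreases for $t\ge2$, we have $\omega(m)\le T+T2^{-T}2^{\omega(m)}$. Also $\sum_{m\le2n}2^{\omega(m)}\ll nL$, because $2^{\omega(m)}$ is at most the number of divisors of $m$. Therefore
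$$\sum_{r\in\mathcal E}\omega(r-1)\ll T|\mathcal E|+\frac{Tn}{L^2}\ll\frac{n\log L}{L^{3/2}}.$$
Finally, $w_x(r)\ll L\,\omega(r-1)$. ∎

## 4. Soluble groups

The first lemma does not require solubility.

**Lemma 5.** *Let $G\in\mathcal C(n)$, and suppose that $Y=O_r(G/F(G))\ne1$. Then:*

*(a) $r\le n$ or $r\in\mathcal E$;*

*(b) $Y$ has class $O(L^2)$ and exponent less than $2n$;*

*(c) every $G$-chief factor in $Y$ has order at most $\exp(O(L^2))$, and has order $r$ if $r\ge2\sqrt n$.*

*Proof.* Let $R$ be the soluble radical of $G$, so that $F(R)=F(G)$ and $F_2(R)=F_2(G)$. Write $F(R)/\Phi(R)=\bigoplus_qV_q$ as the sum of its Sylow subgroups. Each $V_q$ is $G$-invariant.

By (G4), $Y$ acts faithfully on this sum. It acts trivially on $V_r$, because $V_r$ is a completely reducible $R$-module of characteristic $r$. Thus $Y$ embeds, compatibly with the action of $G$, in
$$\prod_{q\ne r}Y/C_Y(V_q).$$
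By (G3), Lemma 2 applies to each nontrivial factor. This proves (a) and (b). By the Jordan–Hölder theorem, every $G$-chief factor in $Y$ is isomorphic to a section of one of these factors, which proves (c). ∎

**Proposition 6.** *If $G\in\mathcal C(n)$ is soluble, then*
$$\log|G:F_2(G)|\le n(\log L+\kappa)+O(n\log L/\sqrt L).$$

*Proof.* Put $\bar G=G/F(G)$, and write $F(\bar G)/\Phi(\bar G)=\bigoplus_rW_r$ as the sum of its nontrivial Sylow subgroups. Let $X_r=G/C_G(W_r)$. By (G4), $G/F_2(G)$ embeds in $\prod_rX_r$, and $W_r$ is a faithful, completely reducible $X_r$-module. Lemma 5 applies to $r$ and to the irreducible summands of $W_r$.

Suppose first that $r<2\sqrt n$. Let $d$ be the largest dimension of an irreducible summand, so that $d\log r\ll L^2$. Every prime divisor of $|X_r|$ other than $r$ divides $\prod_{j\le d}(r^j-1)$. This integer has logarithm $O(L^4)$, so there are $O(L^4)$ such primes.

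By (G3) and Lemma 2(a), each of the corresponding Sylow subgroups of $X_r$ has order at most $\exp(O(L^2))$. Complete reducibility gives $O_r(X_r)=1$. Hence $\log|F(X_r)|\ll L^6$. Since $X_r$ is soluble, (G5) gives $\log|X_r|\ll L^{12}$.

Now suppose that $r\ge2\sqrt n$. All irreducible summands of $W_r$ have order $r$. So $X_r$ is abelian, of exponent dividing $r-1$. By (G3) and Lemma 2(d), its Sylow subgroups have order at most $512n$. Hence $\log|X_r|\le w_{512n}(r)$.

Altogether,
$$\log|G:F_2(G)|\le O(\sqrt nL^{12})+\sum_{r\le n}w_{512n}(r)+\sum_{r\in\mathcal E}w_{512n}(r).$$
Apply Lemmas 3 and 4. ∎

The matching construction gives each direct factor its own large prime. This device is used in [1, Section 4] and [4, Section 4] to show that $|G:F(G)|$ is unbounded.

**Proposition 7.** *There is a soluble $G\in\mathcal C(n)$ with*
$$\log|G:F_2(G)|=n(\log L+\kappa)+O(n/\sqrt L).$$

*Proof.* For primes $p,r,q$ with $p\mid r-1$ and $r\le n<q$, put
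$$H(p,r,q)=\mathbb F_q^{\,r}\rtimes(C_r\rtimes C_p).$$
Here the Frobenius group $C_r\rtimes C_p\le\mathrm{AGL}_1(r)$ permutes the coordinates. This action is faithful and coprime. So the Fitting subgroup is $\mathbb F_q^{\,r}$, and the second Fitting subgroup has index $p$.

For each such pair $(p,r)$, take $\lfloor L/\log p\rfloor$ groups $H(p,r,q)$. Choose the primes $q$ so that none is used twice in the whole construction. Let $G$ be the direct product of all these groups. Then
$$\log|G:F_2(G)|=\sum_{r\le n}w_n(r),$$
which has the required size by Lemma 3.

It remains to check that $G\in\mathcal C(n)$. Let $s<s'$ be primes. Only direct factors of order divisible by $ss'$ affect $c_G(s,s')$. In such a factor, $s\le n$ and the Sylow $s$-subgroup has order $s$. So each such factor contributes at least $1/s$.

If $s'>n$, there is at most one such factor. If $s'\le n$, these factors have $(p,r)=(s,s')$, so there are at most $\lfloor L/\log s\rfloor$ of them. In both cases $c_G(s,s')\ge1/n$. ∎

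**Proof of Theorem C.** Let $p$ divide $|G:F(G)|$, and let $P,H$ be as in the hypothesis. Put $\tilde G=G/O_p(G)$. Then $F(\tilde G)$ is a normal $p'$-subgroup, so it lies in the image of $H$.

By (G4), $P/O_p(G)$ acts faithfully on $V=F(\tilde G)/\Phi(\tilde G)$. By (G1), $\Pr(P/O_p(G),V)\ge1/n$. Since $|P/O_p(G)|$ is the $p$-part of $|G:F(G)|$, Lemmas 2 and 4 give
$$\log|G:F(G)|\le O(\sqrt nL^2)+\sum_{p\le n}\log p+|\mathcal E|\log(2n)=n+O(n/\sqrt L).$$

Conversely, for the primes $p\le n$, choose distinct primes $q_p>n$ with $q_p\equiv1\pmod p$. Let $G$ be the direct product of the Frobenius groups $C_{q_p}\rtimes C_p$. Each Sylow subgroup lies in a single factor $C_{q_p}\rtimes C_p$, and its commuting probability with a complementary Hall subgroup is at least $1/p\ge1/n$. Finally, $\log|G:F(G)|=\sum_{p\le n}\log p=n+O(n/L)$. ∎

## 5. Products of simple groups

**Proposition 8.** *Let $S_1,\dots,S_k$ be nonabelian simple groups with $M=S_1\times\dots\times S_k\in\mathcal C(n)$. Then*
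$$k\ll L\qquad\text{and}\qquad\sum_{i=1}^k(\log|S_i|)^2\ll n^2.$$
*In particular, $\log|M|\ll n\sqrt L$.*

We first recall standard facts about groups of Lie type; see [10, Chapters 2 and 3] and [11, Chapters 14, 24 and 25].

With finitely many exceptions, a simple group $S$ of Lie type in characteristic $\rho$ equals $O^{\rho'}(H)$, where $H=\mathbf G^\sigma$. Here $\mathbf G$ is a simple adjoint algebraic group of rank $\ell$, and $\sigma$ is a Steinberg endomorphism. We have $|H:S|\le\ell+1$.

Let $\nu$ be the number of positive roots. Let $q\ge\sqrt2$ be the common absolute value of the eigenvalues of $\sigma$ on the character group of a $\sigma$-stable maximal torus. For Suzuki and Ree groups, $q^2$ is the field size.

**(S1)** Let $\mathbf C\le\mathbf G$ be a $\sigma$-stable connected reductive subgroup of rank $\ell$ with $\nu'$ positive roots. Then
$$|\mathbf C^\sigma|_\rho=q^{\nu'},\qquad|\mathbf C^\sigma|_{\rho'}=\prod_{i=1}^\ell(q^{d_i}-\zeta_i),$$
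where the $\zeta_i$ are roots of unity and the $d_i$ are positive integers with sum $\nu'+\ell$. In particular, $\log|S|\ll\ell^2\log q$.

**(S2)** A semisimple element $x\in H$ lies in a $\sigma$-stable maximal torus. The group $C_{\mathbf G}(x)^\circ$ is as in (S1), and its roots are those $\alpha$ with $\alpha(x)=1$. Its index in $C_{\mathbf G}(x)$ is at most $\ell+1$ and is prime to $\rho$.

**(S3)** If $\ell>8$, then $S$ is classical. Put $(m,u)=(\ell+1,q)$ in the linear case, $(\ell+1,-q)$ in the unitary case, and $(\ell,q^2)$ otherwise. Then $\prod_{j=2}^{m-1}(u^j-1)$ divides $|H|$. The order of each maximal torus of $H$ divides $\prod_i(u^{a_i}-1)$ for some partition $(a_i)$ of $m$.

*Proof of Proposition 8.*

**Step 1: the number of factors.** We follow [5, Lemma 4.1]. If an odd prime $p$ divides the order of a nonabelian simple group $S$, then $S$ has a conjugacy class of $p$-elements of even size [12, Theorem 2.2]. So $c_S(2,p)\le2/3$ by (G2). Every $|S_i|$ is divisible by $3$ or $5$. Hence
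$$n^{-2}\le c_M(2,3)c_M(2,5)\le(2/3)^k,$$
and $k\ll L$.

Call a factor $S=S_i$ *large* if $\log|S|>n^{3/4}$. The other factors contribute $O(n^{3/2}L)$ to the sum of squares. In Steps 2–4, $S$ is a large factor. Note that $S\in\mathcal C(n)$. Since $n$ is large, any fixed finite list of groups is excluded.

**Step 2: $S$ is of Lie type.** Suppose that $S=A_h$. As $h$ is large, there are distinct primes $p,s\in(h/3,h/2]$. A Sylow $p$-subgroup is generated by two disjoint $p$-cycles, and similarly for $s$.

A $p$-element and an $s$-element that commute have disjoint supports, since otherwise they generate a group with an orbit of length $ps>h$. If both are nontrivial, each must therefore be a single cycle. Thus
$$\frac1n\le\frac1{p^2}+\frac1{s^2}+\frac4{ps}\le\frac{54}{h^2}.$$
This gives $\log|S|\ll\sqrt nL$, a contradiction. So $S$ is of Lie type, and we use the notation above.

**Step 3: the Sylow subgroups for primes other than $\rho$ are small.** Let $1\ne x\in S$ be semisimple, and let $\Delta$ be the set of roots $\alpha$ with $\alpha(x)\ne1$. It is nonempty because $\mathbf G$ is adjoint.

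Reflections in roots outside $\Delta$ preserve $\Delta$, and reflections in roots of $\Delta$ preserve its span. The Weyl group acts irreducibly, so $\Delta$ spans the whole root space. Thus $\Delta$ contains at least $\ell$ positive roots. If $C_{\mathbf G}(x)^\circ$ has $\nu_x$ positive roots, we obtain
$$\nu-\nu_x\ge\ell.\tag{5}$$

By (S1) and (S2), $|U:C_U(x)|\ge q^\ell$ for every Sylow $\rho$-subgroup $U$ of $S$. Consequently, for $p\neq\rho$,
$$\frac1n\le c_S(p,\rho)\le\frac1{|S|_p}+\frac1{q^\ell}.$$
If $q^\ell<2n$, then $\log|S|\ll(\ell\log q)^2\ll L^2$, a contradiction. Hence
$$|S|_p\le2n\qquad\text{for all }p\ne\rho.\tag{6}$$

If $\ell>8$, choose $p\in\{2,3\}\setminus\{\rho\}$. This prime divides $u^j-1$ for all even $j$. So (S3) and (6) give $2^{(m-2)/2}\le2n(\ell+1)$. In all cases, therefore,
$$\ell\ll L,\qquad\log q\gg n^{3/4}/L^2.\tag{7}$$

Let $\Pi$ be the set of primes in $(\sqrt n,2n]$. These primes exceed $\ell+1$. We claim:

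$(*)$ *If $a$ divides $|H|_{\rho'}$ and $a\ge\sqrt q$, then $a$ has $\gg(\log a)/L$ prime divisors in $\Pi$.*

Indeed, by (6), the primes up to $\sqrt n$ contribute $O(\sqrt nL)$ to $\log a$. This is $o(\log a)$ by (7). Every other prime divisor of $a$ lies in $\Pi$ and contributes at most $\log(2n)$.

**Step 4: many pairs of Sylow subgroups do not commute.** Call a two-element set $\{p,s\}\subseteq\Pi$ *bad for $S$* if $c_S(p,s)<1$. We show that the number $b(S)$ of bad pairs satisfies
$$b(S)\gg(\log|S|)^2/L^2.\tag{8}$$

Suppose first that $\ell\le8$. By $(*)$, $|S|_{\rho'}$ has $\gg(\log q)/L$ prime divisors $p\in\Pi$. For each of them, choose $x\in S$ of order $p$. By (S1), (S2) and (5),
$$|x^S|_{\rho'}\gg q^{\nu-\nu_x}\ge q.$$
So $(*)$ gives $\gg(\log q)/L$ primes $s\in\Pi\setminus\{p\}$ dividing $|x^S|$. Every Sylow $p$-subgroup contains a conjugate of $x$, and no conjugate of $x$ centralizes a Sylow $s$-subgroup. Each such pair $\{p,s\}$ is therefore bad, which proves (8) in this case.

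Now suppose that $\ell>8$. For each integer $d$ with $m/2<d<m$, let $\Pi_d$ be the set of primes in $\Pi$ dividing $\Phi_d(u)$, where $\Phi_d$ is the cyclotomic polynomial. Since $|\Phi_d(u)|\ge(q-1)^{\varphi(d)}$, (S3) and $(*)$ give
$$|\Pi_d|\gg\varphi(d)(\log q)/L.$$
Each $p\in\Pi_d$ divides $|S|$ and exceeds $d$. So $u$ has order exactly $d$ modulo $p$, and the sets $\Pi_d$ are disjoint.

Let $p\in\Pi_d$ and $s\in\Pi_e$ with $d\ne e$. An element of order $ps$ would lie in a maximal torus. The corresponding partition of $m$ would have a part divisible by $d$ and a part divisible by $e$. Since $d,e>m/2$, these parts would equal $d$ and $e$, contradicting $d+e>m$. So $S$ has no element of order $ps$, and $\{p,s\}$ is bad.

We have $\sum_{m/2<d<m}\varphi(d)\gg m^2$. This sum has at least two terms, each less than $m$. Hence
$$\sum_{m/2<d<e<m}\varphi(d)\varphi(e)\gg m^4.$$
It follows that $b(S)\gg m^4(\log q)^2/L^2$, which proves (8).

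**Step 5: counting pairs.** If $\{p,s\}$ is bad for $S_i$, then $c_{S_i}(p,s)\le2/\sqrt n$ by (G2). Since $(2/\sqrt n)^3<1/n$, each pair is bad for at most two factors. By (8),
$$\sum_{S_i\text{ large}}(\log|S_i|)^2\ll L^2|\Pi|^2\ll n^2.$$
This proves the bound on the sum of squares. The Cauchy–Schwarz inequality now gives $\log|M|\ll n\sqrt k\ll n\sqrt L$. ∎

## 6. Proofs of Theorems A and B

Let $G\in\mathcal C(n)$. Let $R$ be its soluble radical, and let $N/R=S_1\times\dots\times S_k$ be the socle of $G/R$. Both $R$ and $N/R$ lie in $\mathcal C(n)$, and $F_2(G)=F_2(R)$.

The group $G/N$ embeds in $\operatorname{Out}(N/R)$, which has order at most $k!\prod_i|\operatorname{Out}S_i|$. The known orders of the outer automorphism groups of simple groups give $|\operatorname{Out}S_i|\ll\log|S_i|$. By Proposition 8, $k\ll L$ and $\log|S_i|\ll n$. Hence
$$\log|G:N|\ll L^2.\tag{9}$$

**Proof of Theorem B.** By (9) and Proposition 6,
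$$\log|G:F_2(G)|\le\log|N/R|+n(\log L+\kappa)+O(n\log L/\sqrt L).\tag{10}$$
By Proposition 8, the right side is $O(n\sqrt L)$. The statements about $F_2(G)/F(G)$ are Lemma 5(b). ∎

**Proof of Theorem A.** Propositions 6 and 7 prove the statement for soluble groups. Since $F_2^*=F_2$ for soluble groups, only the upper bound for $|G:F_2^*(G)|$ remains.

Let $V_1,\dots,V_t$ be the factors of a $G$-chief series from $F(G)$ to $F_2(G)$, and put
$$D=\bigcap_{j=1}^tC_N(V_j),$$
with $D=N$ if $t=0$. This is a normal subgroup of $G$. It contains $F_2(G)$, because the Fitting subgroup of $G/F(G)$ centralizes all chief factors of that group.

Put $\bar R=R/F(R)$. The group $D\cap R$ centralizes every $R$-chief factor in $F(\bar R)$. It therefore centralizes the completely reducible module $F(\bar R)/\Phi(\bar R)$. By (G4),
$$D\cap R=F_2(G).$$
So $D/F_2(G)\cong DR/R$ is a direct product of some of the $S_i$.

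Each remaining $S_i$ is a composition factor of $N/D$, and $N/D$ embeds in $\prod_j\operatorname{Aut}V_j$. Such an $S_i$ is therefore a section of some $\operatorname{Aut}V_j$. By Lemma 5(c) and (G5), $\log|S_i|\ll L^4$. As $k\ll L$, we obtain $\log|N:DR|\ll L^5$. Together with (9), this gives
$$\log|G:D|\le\log|R:F_2(R)|+O(L^5).\tag{11}$$

Finally, the generalized Fitting subgroup consists of the elements that induce inner automorphisms on all chief factors [13, X.13]. Take a chief series of $G/F(G)$ through $F_2(G)/F(G)$ and $D/F(G)$. The group $D$ centralizes the factors below $F_2(G)$ and those above $D$. It induces inner automorphisms on the factors in between, since $D/F_2(G)$ is a direct product of nonabelian simple groups.

Thus $D$ induces inner automorphisms on all chief factors of $G/F(G)$, and hence on those of its quotient $G/F^*(G)$. Therefore $D\le F_2^*(G)$. The theorem follows from (11) and Proposition 6. ∎

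## 7. The remaining gap

By (10), the sharp upper bound (1) holds for $\log|G:F_2(G)|$ whenever $\log|N/R|\ll n/\sqrt L$. In particular, it holds for every $G\in\mathcal C(n)$ with no composition factor of Lie type over a field of size greater than $\exp(n/L^4)$. Indeed, (7) then gives $\log|S_i|\ll n/L^2$ for each large factor, the other factors have $\log|S_i|\le n^{3/4}$, and $k\ll L$.

I do not know whether this restriction can be removed. The difficulty is arithmetic. If $q$ is a prime power and $q^2-1$ divides $\operatorname{lcm}(1,\dots,\lfloor n\rfloor)$, then $\mathrm{PSL}_2(q)\in\mathcal C(n)$, because its Sylow subgroups for non-defining primes have order at most $n$. This divisibility gives $\log q=O(n)$, but I cannot prove that it forces $\log q=o(n)$.
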